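\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\G}{{\rm G}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cs}{cs}

\newtheorem*{Mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title[Uniqueness and symmetry breaking for $\Spin(7)$-instantons]{Uniqueness and symmetry breaking for $\Spin(7)$-instantons on Bryant--Salamon spaces}
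\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we consider $\Spin(7)$-instantons on the Bryant--Salamon manifold and its orbifold analogues, with no symmetry assumption. We show that (a) the Clarke--Oliveira instantons are the only ones asymptotic to the canonical $\G_2$-instanton, on any bundle and at any rate, even if $\SU(2)$ is enlarged to a compact simple group in which it has Dynkin index one. For an arbitrary homomorphism from $\SU(2)$ to such a group we prove (b) a sharp bound on the degree of the bundle, attained by a single instanton, and (c) that over $\mathbb S^4$ the induced family is unobstructed, with a moduli space whose dimension we compute. When the homomorphism has height at least three, this produces new instantons which do not come from the evolution ansatz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

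This article asks how much of the gauge theory of a Bryant--Salamon $\Spin(7)$-space is seen by its reduction to ordinary differential equations.

\subsection*{$\Spin(7)$-instantons}

On an $8$-manifold with a closed Cayley form $\Theta$, a connection $A$ is a $\Spin(7)$-instanton when
\begin{equation}\label{eq:inst}
*F_A=-F_A\wedge\Theta .
\end{equation}
Bryant and Salamon \cite{BS} found the first complete metric of holonomy $\Spin(7)$, on a spinor bundle of $\mathbb S^4$. Following \cite{Cl} and the $\G_2$ case treated in \cite{LO}, Clarke and Oliveira \cite{CO} constructed on it, and on its orbifold analogues, a family $\{A_{y_0}\}$ of $\SU(2)$-instantons. They showed that as $y_0\to+\infty$ the family bubbles along the zero section and converges elsewhere to an instanton $A_{\lim}$ on another bundle. Their classification holds within an ansatz depending on one function of the radius.

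Ghosh developed the deformation theory of asymptotically conical $\Spin(7)$-instantons \cite{G1} and found that the virtual dimension at $A_{y_0}$ is $1$ \cite{G2}. This leaves open whether $A_{y_0}$ is unobstructed, and whether the moduli space has other components. The classifications on other $\Spin(7)$-manifolds in \cite{Pa,AMW,CS} concern invariant connections. In the $\G_2$ setting, Driscoll \cite{Dr} and Stein--Turner \cite{ST} proved uniqueness without symmetry, but only among unobstructed instantons.

\subsection*{Summary of the main results}

We work in the setting of \cite{CO}. Thus $X$ is a closed connected $3$-Sasakian $7$-manifold which is an $\SU(2)$-orbibundle over an anti-self-dual Einstein orbifold $Z$, and $E=X\times_{\SU(2)}\mathbb C^2$ carries the Bryant--Salamon structure. The smooth case is $Z=\mathbb S^4$. Write $\sum\eta_i\otimes T_i$ for the connection form of $X\to Z$. The canonical $\G_2$-instanton on $X$ is $a_\infty=\frac35\sum\eta_i\otimes T_i$.

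Let $\G$ be a compact connected Lie group with simple Lie algebra $\fg$, and $\rho:\SU(2)\to\G$ a nontrivial homomorphism. We scale the invariant inner product of $\fg$ so that $|T_i|=1$ in the $\mathfrak{su}(2)$ of a long root. Then $\ind\rho=|\rho(T_1)|^2$ is the Dynkin index. Under $\rho$ we have $\fg_{\mathbb C}=\bigoplus_n\mu_nV_n$, with $V_n$ irreducible of dimension $n+1$. The largest $n$ that occurs is the \emph{height} of $\rho$, and is at least $2$. The \emph{degree} of a $\G$-bundle $P\to E$ is the characteristic number
\[
\deg P=\frac{1}{24\,{\rm Vol}(Z)}\int_Z\ip{F_A\wedge F_A},
\]
where $Z$ is scaled to have scalar curvature $48$. The bundle carrying $A_{\lim}$ has degree $1$.

A connection $A$ on $P$ is \emph{asymptotic to $\rho(a_\infty)$} if its restrictions to the slices $\{r\}\times X$ of $E\setminus Z=(0,\infty)\times X$ converge to $\rho(a_\infty)$ in $C^1(X)$ as $r\to\infty$, in suitable trivializations. No rate is required. It is \emph{of evolution type} if on $E\setminus Z$ it equals $A'+\sum q_i\,\eta_i$, with $A'$ flat and the $q_i$ parallel for $A'$ along each slice. This includes the ansatz of \cite{CO}.

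\begin{Mtheorem}
Let $A$ be a $\Spin(7)$-instanton on any $\G$-bundle $P\to E$, asymptotic to $\rho(a_\infty)$.
\begin{enumerate}
\item[(a)] If $\ind\rho=1$, for instance if $\G=\SU(2)$ and $\rho={\rm id}$, then $A$ is gauge equivalent either to $\rho(A_{y_0})$ for a unique $y_0\in(0,+\infty)$, or to $\rho(A_{\lim})$.
\item[(b)] For every $\rho$ we have $\deg P\le\ind\rho$, with equality if and only if $A$ is gauge equivalent to $\rho(A_{\lim})$.
\end{enumerate}
Furthermore, for $Z=\mathbb S^4$:
\begin{enumerate}
\item[(c)] For every $\rho$ and $y_0>0$ the instanton $\rho(A_{y_0})$ is unobstructed. Near it, the moduli space of instantons framed at infinity is a smooth manifold of dimension
\[
d(\rho)=\sum_{n\ge2}\mu_n\sum_{\substack{0\le l\le n-2\\ 5l<3n}}(n-l-1)\binom{l+3}{3}.
\]
Those of evolution type form a submanifold of dimension $\sum_{n\geq2}\mu_n(n-1)$, which has positive codimension exactly when $\rho$ has height at least $3$.
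\end{enumerate}
\end{Mtheorem}

Part (a) turns the main theorem of \cite{CO} into a description of the whole moduli space. In particular, the bubbling found there is the only bubbling possible for $\SU(2)$-instantons asymptotic to $a_\infty$. Part (b) is a Bogomolov type inequality. Part (c) shows that the natural extension of (a), that every instanton asymptotic to $\rho(a_\infty)$ is of evolution type, is false for all $\rho$ of height at least $3$.

For $\SU(2)$, $\SU(3)$ and $\G_2$, every $\rho$ has index $1$ or height at least $3$, so over $\mathbb S^4$ that question is settled for these groups. We do not settle it when $\rho$ has height $2$ and index greater than $1$. There we have only (b) and the local statement in (c).

\subsection*{Outline of the proof}

For an arbitrary instanton, the closed form $\ip{F_A\wedge F_A}$ gives ordinary differential equations for averages of the curvature over the slices. They involve the Chern--Simons invariant $v$ of $A$ on the $\SU(2)$-orbits in $X$. In Section \ref{sec:mono} we combine them into two monotone quantities. The first, $L$, is linear in $v$ and proves (b). The second is a weighted version of a nonnegative defect $D$, which is nonlinear in $v$. Its monotonicity uses a sharp lower bound for the energy on $\mathbb S^3$, and its vanishing forces $A$ to be of evolution type. In Section \ref{sec:unique} we use both quantities and the spectral gap of $Z$ to prove that $D\equiv0$ when $\ind\rho=1$.

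In Section \ref{sec:def} we split the linearized equation into vertical and horizontal Dirac operators. A linear monotonicity formula then shows that the cokernel vanishes, and reduces the kernel to systems of at most two ordinary differential equations. The splitting is suggested by Haydys' description of instantons on spinor bundles through generalized Seiberg--Witten equations \cite{Ha}.

\section{Prerequisites from $\Spin(7)$ geometry}

\subsection{The Bryant--Salamon spaces}

The following is recalled from \cite{CO}. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, $[T_i,T_j]=2T_k$, and $\eta_{jk}=\eta_j\wedge\eta_k$. The vector fields $\xi_i$ dual to the $\eta_i$ generate the $\SU(2)$-action on $X$. There are horizontal self-dual forms $\omega_i$, with $\omega_i\wedge\omega_l=2\delta_{il}\dvol_Z$, such that
\begin{equation}\label{eq:structure}
d\eta_i=-2\omega_i-2\eta_{jk},\qquad d\omega_i=-d\eta_{jk}=2(\omega_j\wedge\eta_k-\omega_k\wedge\eta_j).
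\end{equation}
On horizontal $1$-forms we define $I_i$ by $\alpha\wedge\beta\wedge\omega_i=\ip{I_i\alpha,\beta}\dvol_Z$, so that $I_iI_j=I_k$. Horizontal forms are measured with $g_Z$, and $d_H$ is the horizontal part of $d$. Functions on $X$ are integrated against $\eta_{123}\wedge\dvol_Z$, rescaled to have total mass $1$. We write $[f]$ for the average of $f$ over the $\SU(2)$-orbits.

The metric on $E\setminus Z$ is $dr^2+t^2\sum\eta_i^2+\nu^2g_Z$, and
\[
\Theta=dr\wedge\Big(t^3\eta_{123}-t\nu^2\sum\eta_i\wedge\omega_i\Big)+\nu^4\dvol_Z-t^2\nu^2\sum\eta_{jk}\wedge\omega_i .
\]
Here $\partial_r\nu^2=6t$, $\partial_rt=1-2t^2/\nu^2$, $t(0)=0$ and $\nu(0)>0$. We use the variable $u\in\R$ with $du=dr/t$, denote $\partial_u$ by a dot, and put $\kappa=t^2/\nu^2$ and $w=t^2\nu^{8/3}$. Then
\begin{equation}\label{eq:metric}
\dot t=(1-2\kappa)t,\qquad\dot\nu=3\kappa\nu,\qquad\dot\kappa=2\kappa(1-5\kappa),\qquad\dot w=(2+4\kappa)w ,
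\end{equation}
so $\kappa$ increases from $0$ to $1/5$. With $\sigma=\int_0^rt\,dr$, the instantons $A_{y_0}$ and $A_{\lim}$ are $x\sum\eta_i\otimes T_i$ for
\begin{equation}\label{eq:CO}
x=\frac{y_0t^2}{1+2y_0\sigma}\quad(y_0\geq0)\qquad\text{and}\qquad x=x_*:=\frac{t^2}{2\sigma}.
\end{equation}
These are all the solutions of $\dot x=2x(1-2\kappa-x)$ which are defined on the whole of $\R$.

\subsection{$\Spin(7)$-instantons}

The curvature of any connection on $E\setminus Z$ can be written as
\begin{equation}\label{eq:F}
F_A=\sum\big(p_i\,du\wedge\eta_i+b_i\,\eta_{jk}-2q_i\,\omega_i\big)+F^-+du\wedge M_0+\sum\eta_i\wedge M_i ,
\end{equation}
where $F^-$ is horizontal and anti-self-dual, and $M_0,\dots,M_3$ are horizontal $1$-forms. We regard $p,b,q$ and $M=(M_1,M_2,M_3)$ as triples. Note that
\begin{equation}\label{eq:quat}
2\sum\ip{I_iM_j,M_k}=\Big|\sum I_iM_i\Big|^2-|M|^2 .
\end{equation}
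Using this, the form $4|\pi_7F_A|^2\dvol=\ip{F_A\wedge F_A}\wedge\Theta+|F_A|^2\dvol$ expands to
\[
\Big(t^{-4}|p+b+4\kappa q|^2+t^{-2}\nu^{-2}\big|M_0-\textstyle\sum I_iM_i\big|^2\Big)\dvol .
\]
Hence Equation \eqref{eq:inst} is equivalent to
\begin{equation}\label{eq:split}
p_i+b_i+4\kappa q_i=0,\qquad M_0=\sum I_iM_i .
\end{equation}
For the connections \eqref{eq:CO} we have $q_i=xT_i$, $b_i=-2x(1-x)T_i$, $M=0$ and $F^-=0$.

\section{Evolution equations without symmetry}

\subsection*{Preparation from Chern--Simons theory}

Give the unit sphere $\mathbb S^3=\SU(2)$ its left-invariant coframe $\eta_i$ and its probability measure. For a $\G$-connection $B$ on the trivial bundle, put $b=*F_B$ and
\[
\cs(B)=-\int_{\mathbb S^3}*\ip{B\wedge(dB+\tfrac13[B\wedge B])},\qquad\text{so that}\qquad\delta\cs=-2\int_{\mathbb S^3}\ip{\delta B,b}.
\]
For $B=x\sum\eta_i\otimes T_i$ in a long root $\SU(2)$ we find $\|b\|_{L^2}^2=12x^2(1-x)^2$ and
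\[
\cs(B)=c(x):=6x^2-4x^3 .
\]
A long root $\SU(2)$ generates $\pi_3(\G)$, see \cite[\S8]{AHS}. Hence gauge transformations change $\cs$ by multiples of $c(1)=2$, and flat connections have $\cs\in2\Z$. Our normalization also gives $|[Y,Y']|\le2|Y||Y'|$ on $\fg$, since the roots have length at most $2$.

These connections form the sphaleron path of the physics literature, see for example \cite{Sm}. We need the auxiliary fact that they minimize the energy for given $\cs$, and we include a proof. It combines the Bochner, Kato and Sobolev inequalities as in the gap theorem of Gursky, Kelleher and Streets \cite{GKS}.

\begin{lemma}\label{lem:S3}
If $\cs(B)=c(x)$ with $x\in[0,1]$, then $\|b\|_{L^2}^2\ge12x^2(1-x)^2$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the continuous $2$-periodic function with $\Phi(c(x))=12x^2(1-x)^2$ for $x\in[0,1]$. It is smooth off $2\Z$, and $\Phi'(c(x))=2(1-2x)$. Suppose that the gauge invariant functional $\|b\|_{L^2}^2-\Phi(\cs B)$ takes a negative value. A minimizing sequence has curvature bounded in $L^2$. By Uhlenbeck's theorem \cite{Uh} it subconverges weakly in $W^{1,2}$ modulo gauge, and $\cs$ is continuous under such convergence. So a minimizer $B$ exists. It has $\cs(B)\equiv c(x)$ modulo $2$ with $0<x<1$, and thus $b\not\equiv0$. It satisfies
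\[
*d_Bb=-\lambda b,\qquad d_B^*b=0,\qquad\lambda=2(1-2x).
\]
In Coulomb gauge this is a subcritical elliptic system, so we may take $B$ smooth.

Let $S$ be the symmetric part of $\nabla b$, which is trace-free. Then $|\nabla b|^2=|S|^2+\frac12\lambda^2|b|^2$. The skew part of $\nabla b$ is a multiple of $*b$, so it does not contribute to $d|b|^2$. Also $|S(Y,\cdot)|^2\le\frac23|S|^2$ for unit vectors $Y$. Hence $f=(|b|^2+\varepsilon)^{1/4}$ satisfies $|S|^2\ge\frac32|d(f^2)|^2=6f^2|df|^2$.

The cubic term in the Bochner formula has size $6|\ip{b_1,[b_2,b_3]}|\le\frac4{\sqrt3}|b|^3$, and ${\rm Ric}=2$. With $\Delta={\rm div}\,{\rm grad}$, we obtain
\[
2f^3\Delta f+6f^2|df|^2=\tfrac12\Delta|b|^2\ge6f^2|df|^2+2\mu|b|^2-\tfrac4{\sqrt3}|b|^3,
\]
where $\mu=1-\lambda^2/4=4x(1-x)\in(0,1]$. Divide by $2f^2$ and integrate:
\[
\int|df|^2+\mu\int|b|^2f^{-2}\le\tfrac2{\sqrt3}\int|b|^2 .
\]
The Sobolev inequality of \cite{BV,Be} on $\mathbb S^3$ reads $\|f\|_{L^4}^2\le\|f\|_{L^2}^2+\frac23\|df\|_{L^2}^2$. Multiplying it by $\mu$ and letting $\varepsilon\to0$ gives $\mu\|b\|_{L^2}\le\frac2{\sqrt3}\|b\|_{L^2}^2$. So $\|b\|_{L^2}^2\ge12x^2(1-x)^2$, a contradiction.
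\end{proof}

\subsection*{Evolution equations}

From now until the end of Section \ref{sec:unique}, $A$ is a $\Spin(7)$-instanton on $P\to E$ asymptotic to $\rho(a_\infty)$. In particular $P$ can be trivialized over $E\setminus Z$. Let $v$ be the $\SU(2)$-invariant function on $\R\times X$ whose value at a point is $\cs$ of the pullback of $A$ by the orbit map through that point. Define
\[
U(u)=\int_X\Big(|q|^2-\tfrac18|F^-|^2\Big),\qquad\Gamma(u)=\int_X\Big(\ip{b,q}-\tfrac18|M|^2+\tfrac18|M_0|^2\Big).
\]

\begin{proposition}\label{prop:evol}
The function $v$ does not depend on the trivialization, and
\begin{gather}
\dot v=2[\ip{b,b+4\kappa q}],\qquad\dot U=-\int_X\Big(2\ip{b,q}+8\kappa|q|^2+\tfrac12|M_0|^2\Big),\label{eq:dot}\\
U-\Gamma=\tfrac32\int_Xv,\label{eq:constraint}\\
|d_Hv|^2\le3\,[|b|^2]\,[|M|^2+|M_0|^2].\label{eq:grad}
\end{gather}
As $u\to-\infty$ we have $U\to3\deg P$ and $\int_Xv\to2\deg P$. As $u\to+\infty$ we have $U\to3(\frac35)^2\ind\rho$, and $v\to c(\frac35)\ind\rho$ uniformly.
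\end{proposition}

\begin{proof}
Let $\Omega=\ip{F_A\wedge F_A}$. By \eqref{eq:F}--\eqref{eq:split}, on a slice and as multiples of $\eta_{123}\wedge\dvol_Z$,
\begin{align*}
\Omega\wedge\eta_{123}&=8|q|^2-|F^-|^2,\\
\Omega\wedge\textstyle\sum\eta_i\wedge\omega_i&=-8\ip{b,q}+|M|^2-|M_0|^2,\\
\iota_{\partial_u}\Omega\wedge\textstyle\sum\eta_{jk}\wedge\omega_i&=-8\ip{p,q}+2|M_0|^2 .
\end{align*}
By \eqref{eq:structure}, $d\eta_{123}=-2\sum\eta_{jk}\wedge\omega_i$ and $d(\eta_{123}+\sum\eta_i\wedge\omega_i)=-12\dvol_Z$. As $\Omega$ is closed, the derivative of $\int_X\Omega\wedge\eta_{123}$ is $\int_X\iota_{\partial_u}\Omega\wedge d\eta_{123}$, and this gives $\dot U$. As $\Omega$ is the differential of the Chern--Simons form, Stokes' theorem gives $8U-8\Gamma=12\int_Xv$. A change of trivialization on a slice changes $v$ by a constant in $2\Z$, which vanishes by \eqref{eq:constraint}.

The first variation of $\cs$ gives $\dot v=-2[\ip{p,b}]$. For an invariant horizontal vector field $Y$ it gives $dv(Y)=2[\sum\ip{M_i(Y),b_i}]$. If $|Y|=1$, the tensors $Y_i=I_iY^\flat\otimes b_i$ are mutually orthogonal. With $Y_0=\frac14\sum Y_i$, Equation \eqref{eq:split} yields
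\[
\sum\ip{M_i(Y),b_i}=\sum\ip{I_iM_i,Y_i-Y_0}+\ip{M_0,Y_0},\qquad\sum|Y_i-Y_0|^2+|Y_0|^2=\tfrac34|b|^2 .
\]
So \eqref{eq:grad} follows from the Cauchy--Schwarz inequality.

Near $Z$ we have $b=O(t^2)$ and $M=O(t)$, while the horizontal part of $F_A$ tends to $F_A|_Z$. Hence $\Gamma\to0$ and $U\to3\deg P$ as $u\to-\infty$. The limits at $+\infty$ are the values at $\rho(a_\infty)$.
\end{proof}

\subsection*{The solutions of evolution type}

The ansatz can be recognized from the curvature.

\begin{proposition}\label{prop:rigid}
If $M=0$ and $F^-=0$, then $A$ is of evolution type. Suppose that moreover $b=-2(1-x)q$ for large $u$, where $x=x(u)\to\frac35$. Then $A$ is gauge equivalent to $\rho(A_{y_0})$ with $y_0>0$ or to $\rho(A_{\lim})$, and for large $u$ the function $x$ is the corresponding one in \eqref{eq:CO}.
\end{proposition}

\begin{proof}
Write $\nabla_i$ for the covariant derivative along $\xi_i$. By \eqref{eq:split}, $M_0=0$. Expanding the Bianchi identity with \eqref{eq:structure}, we find that $p$ and $b$ are horizontally parallel, and that
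\[
\nabla_{\partial_u}q_i=p_i,\qquad\nabla_jq_k=-\nabla_kq_j=b_i+2q_i .
\]
By \eqref{eq:split}, $q$ is horizontally parallel too. The horizontal part of $d_A^2q_l=[F_A,q_l]$ then says that $\nabla_iq_l=[q_i,q_l]$. So the $q_l$ are parallel along the slices for $A'=A-\sum q_i\eta_i$, and $b_i+2q_i=[q_j,q_k]$. Substituting, we get
\[
F_{A'}=F_A+\sum\big(-d_Aq_i\wedge\eta_i-q_i\,d\eta_i+[q_j,q_k]\eta_{jk}\big)=0 .
\]
Use $A'$ to identify the bundles over the slices. Then \eqref{eq:split} becomes
\[
\dot q_i=(2-4\kappa)q_i-[q_j,q_k].
\]
This is Nahm's equation for $q/t^2$ in the variable $\sigma$, as for the invariant instantons on $\R^4$ of \cite{Kr}.

Under the second hypothesis, $[q_j,q_k]=2xq_i$ and $\dot q=2(1-2\kappa-x)q$ for large $u$, and $q\ne0$ there. Thus $q_i=xS_i$, where the $S_i$ are constant and $[S_j,S_k]=2S_i$. By uniqueness for ordinary differential equations, $q$ has this form on all of $\R$, with $x$ continued to one of the nonzero functions \eqref{eq:CO}.

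The connections on the slices now converge to $A'+\frac35\sum S_i\eta_i$. The trivializations in which they converge to $\rho(a_\infty)$ have bounded first derivatives, so they subconverge to an isomorphism between the two limits. Since $q$ is determined by the curvature, this isomorphism takes $S_i$ to $\rho(T_i)$, and hence $A'$ to the product connection. This gives the required gauge equivalence on $E\setminus Z$. It is parallel for connections which are smooth on $E$, so it is Lipschitz near $Z$ and extends smoothly across it.
\end{proof}

\section{Monotonicity formulas}\label{sec:mono}

\subsection{The bound on the degree}

We first compare $A$ with $A_{\lim}$. Let $s_*=1-x_*$ and
\[
L=\frac1{2x_*^3}\Big(\int_Xv-2s_*U\Big).
\]
The next result contains part (b) of the Main Theorem.

\begin{theorem}\label{thm:L}
The function $L$ is nondecreasing, with limits $\deg P$ at $-\infty$ and $\ind\rho$ at $+\infty$. It is constant if and only if $A$ is gauge equivalent to $\rho(A_{\lim})$.
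\end{theorem}

\begin{proof}
The limits follow from Proposition \ref{prop:evol}, since $x_*$ goes from $1$ to $\frac35$. From $\dot x_*=2x_*(s_*-2\kappa)$ and \eqref{eq:constraint}, and then \eqref{eq:dot}, we compute
\begin{align*}
2x_*^3\dot L&=\int_X\dot v-2s_*\dot U+(s_*-2\kappa)(8s_*U+4\Gamma)\\
&=\int_X\Big(2|b+2s_*q|^2+(2\kappa-s_*)\big(s_*|F^-|^2+\tfrac12|M|^2\big)+\big(\tfrac32s_*-\kappa\big)|M_0|^2\Big).
\end{align*}
In the Appendix we check that $\kappa<s_*<2\kappa$, so all the coefficients are positive. If $L$ is constant, Proposition \ref{prop:rigid} applies with $x=x_*$. Conversely, the integrand vanishes for $\rho(A_{\lim})$.
\end{proof}

\subsection{The defect}

We now compare $A$, orbit by orbit, with the homogeneous connection that has the same Chern--Simons invariant. Define $x:\R\times X\to[0,1)$ by $c(x)=v$ where $0\le v\le c(1-\kappa)$, by $x=0$ where $v\le0$, and by $x=1-\kappa$ where $v\ge c(1-\kappa)$. Put
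\[
s=1-x,\qquad\delta=v-c(x),\qquad W=3x^2+\frac\delta{2s},\qquad D=\int_XW-U,
\]
and also
\[
e=q+\frac b{2s},\qquad h=\frac{[|b|^2]}{4s^2}-3x^2 .
\]
By Lemma \ref{lem:S3}, $h\ge0$ where $\delta=0$. Where $\delta<0$ we have $x=0$, and where $\delta>0$ we have $s=\kappa$. Hence $(s-\kappa)h\ge0$ everywhere. Let $\delta_\pm=\max(\pm\delta,0)$.

\begin{theorem}\label{thm:D}
We have $\dot D+(2+4\kappa)D=Q$, where
\[
Q=\int_X\Big(4\kappa|e|^2+4(s-\kappa)h+\tfrac14|M|^2+\tfrac14|M_0|^2+\tfrac\kappa2|F^-|^2+2(1-\kappa)\delta_-+4\delta_+\Big).
\]
In particular $wD$ is nonnegative and nondecreasing.
\end{theorem}

\begin{proof}
As a function of $(u,v)$, $W$ is of class $C^1$, with
\[
\partial_vW=\frac1{2s},\qquad\partial_uW=-\frac{\dot\kappa\,\delta_+}{2\kappa^2}=-\frac{1-5\kappa}\kappa\,\delta_+ .
\]
Express $2U$ by \eqref{eq:constraint}, $4\kappa U$ by its definition, and $\dot U$ by \eqref{eq:dot}. This gives
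\[
\dot U+(2+4\kappa)U=\int_X\Big(3v-4\kappa|q|^2-\tfrac14|M|^2-\tfrac14|M_0|^2-\tfrac\kappa2|F^-|^2\Big).
\]
Apart from the terms in $M$, $M_0$ and $F^-$, the integrand of $\dot D+(2+4\kappa)D$ is therefore the sum of
\[
\frac{|b|^2+4\kappa\ip{b,q}}s+4\kappa|q|^2=4\kappa|e|^2+(s-\kappa)\frac{|b|^2}{s^2}
\]
and
\[
\partial_uW+(2+4\kappa)W-3v=-12x^2(s-\kappa)+\partial_uW+\Big(\frac{1+2\kappa}s-3\Big)\delta .
\]
The last two terms add up to $2(1-\kappa)\delta_-+4\delta_+$, which proves the formula. Finally $W\ge v/2$, so $D$ is bounded below as $u\to-\infty$, while $w\to0$. Since $\partial_u(wD)=wQ\ge0$, we get $wD\ge0$.
\end{proof}

\section{Uniqueness from ODE analysis}\label{sec:unique}

In this section $\ind\rho=1$, and $o(1)$ refers to $u\to+\infty$. By Proposition \ref{prop:evol}, $\delta=0$ for large $u$ and $D\to0$. Moreover, uniformly on $X$,
\[
x\to\tfrac35,\qquad s\to\tfrac25,\qquad\frac{|b|^2}{12x^2s^2}\to1 .
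\]
Theorem \ref{thm:D} still allows $D$ to be positive and to decay like $1/w$. To exclude this, put $\bar x=\int_Xx$ and $z=\bar x-x_*$.

\begin{lemma}\label{lem:end}
For large $u$,
\[
D\le Q,\qquad D\le5z^2+\tfrac3{10}Q,\qquad\dot z=\big(-\tfrac65+o(1)\big)z+O(Q).
\]
\end{lemma}

\begin{proof}
Since $d_Hv=12xs\,d_Hx$, Inequality \eqref{eq:grad} gives $\int_X|d_Hx|^2\le(1+o(1))Q$. The orbifold $Z$ has ${\rm Ric}=12$, so by Lichnerowicz's estimate its first nonzero eigenvalue is at least $16$. Hence
\begin{equation}\label{eq:var}
\int_X(x-\bar x)^2\le\big(\tfrac1{16}+o(1)\big)Q .
\end{equation}
Substituting $q=e-b/2s$ in the definition of $U$, and then in \eqref{eq:constraint}, gives two expressions for $D$:
\begin{align}
D&=\int_X\Big(\frac{\ip{b,e}}s-|e|^2-h+\tfrac18|F^-|^2\Big),\label{eq:D1}\\
D&=\int_X\Big(2sh-\ip{b,e}+\tfrac18|M|^2-\tfrac18|M_0|^2\Big).\label{eq:D2}
\end{align}
Multiply the first by $\bar s=1-\bar x$ and add the second:
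\[
(1+\bar s)D\le\int_X\frac{|b|}s|e||x-\bar x|+\int_X\Big((2s-\bar s)h+\tfrac{\bar s}8|F^-|^2+\tfrac18|M|^2\Big).
\]
Comparing term by term, the second integral is at most $(\frac12+o(1))Q$. In the first, $|b|/s\to6\sqrt3/5$ and $\int_X|e|^2\le(\frac54+o(1))Q$. So by \eqref{eq:var} it is at most $(3\sqrt{15}/20+o(1))Q$. Since $3\sqrt{15}/20<\frac35$ and $1+\bar s\to\frac75$, the first claim follows.

For the second, Theorem \ref{thm:L} gives $L\le1$, that is, $2s_*U\ge\int_Xc(x)-2x_*^3$. Hence
\[
D\le\int_X\frac{(2x+x_*)(x-x_*)^2}{s_*}\le\big(\tfrac92+o(1)\big)\big(z^2+\tfrac1{16}Q\big),
\]
and $\frac9{32}<\frac3{10}$.

For the third, the equation for $\dot v$ in \eqref{eq:dot} reads
\[
\dot x=2x(1-2\kappa-x)+\frac{2(s-2\kappa)}{3x}h+\frac{2\kappa}{3xs}[\ip{b,e}].
\]
We integrate this over $X$. By \eqref{eq:var}, the first term gives $2\bar x(1-2\kappa-\bar x)+O(Q)$. The second gives $O(Q)$. In the third we may replace $xs$ by $\bar x\bar s$ with an error $O(Q)$, again by \eqref{eq:var}. Moreover $\int_X\ip{b,e}=O(Q)$, by \eqref{eq:D2} and $0\le D\le Q$. Subtracting the equation for $x_*$ leaves $\dot z=2(1-2\kappa-\bar x-x_*)z+O(Q)$, as required.
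\end{proof}

We can now prove part (a) of the Main Theorem.

\begin{theorem}\label{thm:unique}
If $\ind\rho=1$, then $A$ is gauge equivalent to $\rho(A_{y_0})$ for a unique $y_0>0$, or to $\rho(A_{\lim})$.
\end{theorem}

\begin{proof}
Let $H=D-75z^2$, which tends to $0$. We have $\dot D\ge Q-\frac{14}5D$ and $z\to0$. So for large $u$, Lemma \ref{lem:end} gives
\[
\dot H\ge\tfrac9{10}Q-\tfrac{14}5D+165z^2\ge\tfrac15D+150z^2 .
\]
Thus $H$ is eventually nondecreasing, and so eventually $H\le0$. The same inequality gives $\partial_u(e^{2u}H)\ge2e^{2u}D$. Therefore $e^{2u}D$ is integrable at $+\infty$.

On the other hand, $Q\ge D$ gives $\dot D\ge-\frac95D$. If $D$ were positive at some large $u$, then $e^{2u}D$ would tend to infinity. So $D=0$ for large $u$. By Theorem \ref{thm:D}, $D$ and $Q$ vanish identically, and hence $M=0$, $F^-=0$ and $e=0$. By \eqref{eq:grad}, $x$ depends only on $u$, and Proposition \ref{prop:rigid} applies. The gauge invariant function $|q|^2$ determines $y_0$.
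\end{proof}

\section{Deformations and new solutions}\label{sec:def}

Now let $Z=\mathbb S^4$, let $\rho$ be arbitrary, and let $A=\rho(A_{y_0})$ with $y_0>0$. We write $x$ for its coefficient in \eqref{eq:CO}.

\subsection{The moduli space}

Let $C^{k,\gamma}_\lambda$ be the weighted H\"older space of sections of size $O(r^\lambda)$. We use the theory of Lockhart and McOwen \cite{LM}, in the form given in \cite{Ma}. For $\lambda$ outside a discrete set, an asymptotically conical elliptic operator of order $k$ on $E$ is Fredholm from $C^{k,\gamma}_\lambda$ to $C^{0,\gamma}_{\lambda-k}$. Its image is the annihilator of the kernel of the formal adjoint in $C^\infty_{k-8-\lambda}$.

Fix a generic $\varepsilon\in(0,\frac13)$. The framed moduli space consists of the instantons $A+a$ with $a\in C^{1,\gamma}_{-1-\varepsilon}$, modulo gauge transformations $g$ with $g-1\in C^{2,\gamma}_{-\varepsilon}$; compare \cite{G1}. We fix the gauge with a weight, and set
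\[
\mathbf La=\big(\nu^{4/3}d_A^*(\nu^{-4/3}a),\ \pi_7d_Aa\big).
\]
By the maximum principle for $|f|^2$,
\begin{equation}\label{eq:max}
d_A^*(\nu^{-4/3}d_Af)=0\ \text{ and }\ f\to0\text{ at infinity}\quad\Longrightarrow\quad f=0 .
\end{equation}
Applied to the kernel and the cokernel, this shows that $\nu^{4/3}d_A^*\nu^{-4/3}d_A:C^{2,\gamma}_{-\varepsilon}\to C^{0,\gamma}_{-2-\varepsilon}$ is invertible. The usual slice argument then identifies a neighbourhood of $A$ in the moduli space with the small solutions of
\begin{equation}\label{eq:slice}
\mathbf La+\big(0,\tfrac12\pi_7[a\wedge a]\big)=0 .
\end{equation}
These are smooth, by elliptic regularity. We call $A$ \emph{unobstructed} if $\mathbf L:C^{1,\gamma}_{-1-\varepsilon}\to C^{0,\gamma}_{-2-\varepsilon}$ is surjective.

\subsection{The linearized evolution equations}

Write $a=\alpha_0du+\sum\alpha_i\eta_i+\beta$ with $\beta$ horizontal. We regard $\alpha=\alpha_0+\sum\alpha_i\mathbf e_i$ as a function with values in $\mathbb H\otimes\fg$. Put $L_i\alpha=\mathbf e_i\alpha$, $R_i\alpha=-\alpha\mathbf e_i$ and $\rho_i={\rm ad}\,\rho(T_i)$. Together with the $\xi_i$, these give four commuting representations of $\mathfrak{su}(2)$. Let $\nabla_i=\mathcal L_{\xi_i}+x\rho_i$, and define
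\[
\cD\alpha=d_H\alpha_0-\sum I_id_H\alpha_i,\qquad\cN=\sum(\nabla_i+L_i)R_i-3,\qquad\cN'=\sum I_i\nabla_i .
\]
In components,
\[
\cD^*\beta=\big(d_H^*\beta,\ \ip{d_H\beta,\omega_i}\big),\qquad\cN\alpha=\Big(\sum\nabla_i\alpha_i,\ \nabla_j\alpha_k-\nabla_k\alpha_j-\nabla_i\alpha_0-4\alpha_i\Big).
\]
The first variations of the terms in \eqref{eq:F} are
\begin{gather*}
\delta p_i=\dot\alpha_i-\nabla_i\alpha_0,\qquad\delta b_i=\nabla_j\alpha_k-\nabla_k\alpha_j-2\alpha_i,\qquad\delta q_i=\alpha_i-\tfrac14\ip{d_H\beta,\omega_i},\\
\delta M_0=\dot\beta-d_H\alpha_0,\qquad\delta M_i=\nabla_i\beta-d_H\alpha_i .
\end{gather*}
The gauge condition is $\dot\alpha_0+(2+4\kappa)\alpha_0+\sum\nabla_i\alpha_i=\kappa d_H^*\beta$. Hence $\mathbf La=0$ is the system
\begin{equation}\label{eq:lin}
\dot\alpha+(\cN+2+4\kappa)\alpha-\kappa\cD^*\beta=0,\qquad\dot\beta-\cN'\beta-\cD\alpha=0 .
\end{equation}
Below, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(X)$, and $\cC=\sum\xi_iL_i$.

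\begin{lemma}\label{lem:ops}
The operators $\cN$ and $\cN'$ are symmetric, and
\[
\cD\cN=\cN'\cD,\qquad\|\cD\alpha\|^2=\|d_H\alpha\|^2+4(\cC\alpha,\alpha),\qquad\|\cD^*\beta\|^2\ge12\|\beta\|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:structure} we have $[\nabla_i,I_l]=[I_i,I_l]$ for all $i,l$. Each of $\cN+3$ and $\cN'$ is thus a sum of products of two commuting skew operators, and so is symmetric. We also get $\cD(\nabla_i+L_i)=(\nabla_i-I_i)\cD$. Together with $\cD R_i=I_i\cD$, this gives the first identity.

For functions $f,g$, Stokes' theorem and $d(\omega_i\wedge\eta_{123})=-4\dvol_Z\wedge\,\eta_{jk}$ give $(I_id_Hf,d_Hg)=-4(f,\xi_ig)$. Applying this to the cross terms of $\|\cD\alpha\|^2$ proves the second identity.

Finally, decompose $\beta$ under $\SU(2)$ into $1$-forms on $\mathbb S^4$ with values in bundles associated with $X$. On these, $\cD\cD^*=dd^*+2d^*d^+$. The Weitzenb\"ock formula \cite[\S6]{FU} writes this as $\nabla^*\nabla+{\rm Ric}$ plus a term linear in the anti-self-dual curvature of the bundle. That curvature vanishes by \eqref{eq:structure}, and ${\rm Ric}=12$.
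\end{proof}

\begin{theorem}\label{thm:unob}
The instanton $A$ is unobstructed.
\end{theorem}

\begin{proof}
Let $(f,\psi)\in C^\infty_{-6+\varepsilon}$ lie in the kernel of the adjoint, so that $\nu^{-4/3}d_A(\nu^{4/3}f)+d_A^*\psi=0$. As $A$ is an instanton and $\psi$ takes values in $\Lambda^2_7$, we have $d_A^*d_A^*\psi=0$. So $f=0$ by \eqref{eq:max}.

The components of $\psi$ dual to \eqref{eq:lin} are a function $\chi$ with values in ${\rm Im}\,\mathbb H\otimes\fg$ and a horizontal $1$-form $\zeta$. Up to constants, they are $t^2\nu^4$ and $t^3\nu^3$ times orthonormal components of $\psi$. So $\chi$, $\cD\chi$ and $\zeta$ are $O(r^\varepsilon)$ at infinity. Near $Z$ they are $O(t^2)$, $O(t^2)$ and $O(t^3)$ respectively. They satisfy the adjoint system
\[
\dot\chi=(\cN+2+4\kappa)\chi-\cD^*\zeta,\qquad\dot\zeta=-\cN'\zeta-\kappa\cD\chi .
\]
By Lemma \ref{lem:ops},
\[
\partial_u\big(w^{-1}(\cD\chi,\zeta)\big)=-w^{-1}\big(\|\cD^*\zeta\|^2+\kappa\|\cD\chi\|^2\big).
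\]
Now $w$ is of order $t^2$ near $Z$ and $r^{14/3}$ at infinity, so $w^{-1}(\cD\chi,\zeta)$ tends to $0$ at both ends. Hence $\cD\chi=0$ and $\cD^*\zeta=0$. Lemma \ref{lem:ops} then gives $\zeta=0$ and $(\cC\chi,\chi)\le0$. Since $\chi$ is imaginary,
\[
\tfrac12\partial_u\|\chi\|^2=(\cC\chi,\chi)-(2-4\kappa)\|\chi\|^2+x\sum(\rho_iR_i\chi,\chi)\le Cx\|\chi\|^2 .
\]
At $u=-\infty$ the function $x$ is integrable and $\chi\to0$. So $\chi=0$ by Gronwall's inequality.
\end{proof}

\subsection{Explicit formulas for the deformations}

\begin{theorem}\label{thm:ker}
The kernel of $\mathbf L$ in $C^{1,\gamma}_{-1-\varepsilon}$ has dimension $d(\rho)$.
\end{theorem}

\begin{proof}
We first show that $\beta=0$ and $\cD\alpha=0$ on the kernel. There $\alpha$, $\cD\alpha$ and $\beta$ are bounded near $Z$ and tend to $0$ at infinity. By \eqref{eq:lin} and Lemma \ref{lem:ops}, $J=(\cD\alpha,\beta)$ satisfies
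\[
\dot J+(2+4\kappa)J=\|\cD\alpha\|^2+\kappa\|\cD^*\beta\|^2\ge2\sqrt{12\kappa}\,|J| .
\]
So $wJ$ is nonnegative and nondecreasing. Since $2\sqrt{12/5}>14/5$, a positive $J$ would grow exponentially at $+\infty$. Hence $J\equiv0$, which gives $\cD\alpha=0$ and $\beta=0$.

Next we describe $\ker\cD$, after complexifying. The metric $\sum\eta_i^2+g_Z$ makes $X$ the unit sphere in $\mathbb C^4$. Spherical harmonics of degree $l'$ contain only the $\SU(2)$-types $V_l$ with $l\le l'$. On these, $d_H^*d_H=l'(l'+6)-l(l+2)\ge4l$, with equality only for $l'=l$. In that case the highest weight vectors are the holomorphic polynomials of degree $l$, so $V_l$ has multiplicity $\binom{l+3}3$. We shall use repeatedly the following consequence of the Casimir formula:
\begin{equation}\label{eq:CG}
\text{on }V_n\otimes V_1,\quad\sum T_i\otimes T_i\ \text{ equals $-n$ on $V_{n+1}$ and $n+2$ on $V_{n-1}$.}
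\end{equation}
In particular $\cC$ has eigenvalues $-l$ and $l+2$ on functions of type $V_l$. By Lemma \ref{lem:ops}, $\ker\cD$ is the sum over $l\geq0$ and $n$ of $\mu_n\binom{l+3}3$ copies of $V_{l+1}\otimes V_1\otimes V_n$. The three factors are acted on by $\xi_i+L_i$, $R_i$ and $\rho_i$ respectively.

On each copy, \eqref{eq:lin} becomes
\[
\dot\alpha=-(N+xK+x+4\kappa)\alpha,\qquad N=\sum(\xi_i+L_i)R_i-1,\quad K=\sum\rho_iR_i-1 .
\]
By \eqref{eq:CG}, $N=-(l+2)$ on $V_{l+2}\otimes V_n$, $N=l+2$ on $V_l\otimes V_n$, and $K^2=(n+1)^2$. Both operators commute with the diagonal action of $\mathfrak{su}(2)$. On the multiplicity space of $V_m$ for that action, \eqref{eq:CG} gives $(N+K)^2=(m+1)^2$. There are four cases.

(i) $V_m$ occurs only in $V_l\otimes V_n$. Then $N=l+2$, and nonzero solutions are unbounded as $u\to-\infty$.

(ii) $m=l+n+2$. Then $N=-(l+2)$ and $K=-(n+1)$. So $\dot\alpha=(l+2+nx-4\kappa)\alpha$, and nonzero solutions grow at $+\infty$.

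(iii) $V_m$ occurs in both summands. Put $(k_1,k_2,k_3)=(l+2,n+1,m+1)$, so that $|k_1-k_2|+2\le k_3\le k_1+k_2-2$. Choose a unitary basis with $N={\rm diag}(-k_1,k_1)$. The anticommutator $NK+KN=k_3^2-k_1^2-k_2^2$ has absolute value less than $2k_1k_2$. Hence $K$ is trace-free with nonzero off-diagonal entries, which we may take to be negative. The eigenvalues of $N+xK$ are $\pm\Lambda(x)$, where
\[
\Lambda(x)^2=(k_1-xk_2)^2+x\big(k_3^2-(k_1-k_2)^2\big)\ge4x .
\]
The flow preserves the positive quadrant, and its coefficient matrix tends to ${\rm diag}(k_1,-k_1)$ at $-\infty$. So the solutions bounded at $-\infty$ form a line, spanned by a solution in that quadrant. At $+\infty$ the limiting matrix has top eigenvalue $\Lambda(\frac35)-\frac75\ge\sqrt{12/5}-\frac75>0$, with a positive eigenvector. Pairing with this eigenvector shows that the solution grows exponentially.

(iv) $m=n-l-2\ge0$. Then $N=-(l+2)$ and $K=n+1$, and the solutions are
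\begin{equation}\label{eq:modes}
\alpha=t^2e^{lu}(1+2y_0\sigma)^{-(n+2)/2}\,\alpha^0,
\end{equation}
with $\alpha^0$ independent of $u$. The corresponding $1$-form is bounded near $Z$, which has codimension $4$. So it solves $\mathbf La=0$ weakly on $E$, and is smooth. At infinity $\alpha$ has exact order $e^{(l-3n/5)u}$, and $r$ has order $e^{3u/5}$. As $0<\varepsilon<\frac13$, it lies in our space if and only if $5l<3n$.

Only case (iv) contributes, with $m+1=n-l-1$ dimensions for each copy. The total is $d(\rho)$.
\end{proof}

\begin{proof}[Proof of part (c) of the Main Theorem]
By Theorems \ref{thm:unob} and \ref{thm:ker} and the implicit function theorem, the small solutions of \eqref{eq:slice} form a manifold $\mathcal M$ of dimension $d(\rho)$, with tangent space $\ker\mathbf L$ at $A$. The group $\Sp(2)$ acts on $\mathcal M$ by pullback. Its fixed set $\mathcal M_0$ is a submanifold tangent to the solutions \eqref{eq:modes} with $l=0$, so it has dimension $\sum_{n\ge2}\mu_n(n-1)$. An invariant $1$-form is a combination of $du$ and the $\eta_i$ with coefficients depending on $u$. Thus the points of $\mathcal M_0$ are of evolution type.

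Conversely, connections of evolution type have $M=0$. The derivative at $A$ of the map $a\mapsto M$ on $\mathcal M$ is $\alpha\mapsto(-d_H\alpha_i)$. The solutions \eqref{eq:modes} have $\alpha_0=0$, because type $V_{l+2}$ occurs only in $V_l\otimes{\rm Im}\,\mathbb H$, and they satisfy $\|d_H\alpha\|^2=4l\|\alpha\|^2$. So the kernel of this derivative is exactly $T_A\mathcal M_0$. It follows that near $A$ the map vanishes only on $\mathcal M_0$. Finally, $d(\rho)$ has a term with $l\ge1$ if and only if $\mu_n\neq0$ for some $n\ge3$.
\end{proof}

\begin{example}
For $\G=\SU(2)$ we get $d(\rho)=1$, the virtual dimension computed in \cite{G2}. For the irreducible representation $\rho:\SU(2)\to\SU(3)$ we have $\fg_{\mathbb C}=V_2\oplus V_4$ and $d(\rho)=1+3+8+10=22$. So the Bryant--Salamon manifold carries a $22$-dimensional family of $\SU(3)$-instantons asymptotic to $\rho(a_\infty)$, of which only a $4$-dimensional subfamily is of evolution type.
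\end{example}

\appendix

\section{Bounds for the limiting instanton}

We verify the inequalities $\kappa<s_*<2\kappa$ used in Theorem \ref{thm:L}. We have $\dot\sigma=t^2=2x_*\sigma$, and so by \eqref{eq:metric}
\[
\partial_u\big(\sigma(2\kappa-s_*)\big)=2\dot\kappa\sigma,\qquad\partial_u\big(\sigma(s_*-\kappa)\big)=2\kappa\sigma(5\kappa-s_*).
\]
Both $\sigma(2\kappa-s_*)$ and $\sigma(s_*-\kappa)$ tend to $0$ as $u\to-\infty$. The first identity gives $s_*<2\kappa$, and then the second gives $s_*>\kappa$.

\end{document}
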